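\documentclass[11pt,a4paper]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\ints}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{Exact $h/2e$ Flux Trapping in Normal Metals, and Where It Fails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{%
Komargodski and Popov found that a normal metal threaded by a solenoid traps
either $0$ or $h/2e$ flux. Lancer explained this on the cylinder using the first
harmonic of the effective potential, and showed that any other value requires
spontaneous breaking of time reversal. We prove, with all harmonics included,
that a clean cylinder has no other stable or metastable flux. The result holds at
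zero temperature, at any radius when $k_BT\le 10^{-3}E_F$, and at any temperature
when $k_FR\ge 10^3$. We prove the same statement for single-channel lattice rings
with arbitrary disorder, temperature and chemical potential. We also show that
time reversal does break in a shell with two or more transverse subbands, for a
positive fraction of radii, and in an explicit square-lattice annulus.
}

\begin{document}
\maketitle

\section{Introduction}
\label{sec:intro}

The electrons of a hollow normal-metal cylinder respond periodically to the flux
through it \cite{Kulik,CGR}, and the resulting current can act back on that flux
\cite{Wohlleben,SSZ}. Komargodski and Popov \cite{KP} found that this
back-reaction drives the flux far from a solenoid to $0$ or $h/2e$. On the
cylinder, the reduced flux $\nu=\Phi/\Phi_0$, with $\Phi_0=h/e$, flows to a local
maximum of an effective potential $\Omega(\nu)$, which is minus the grand
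potential of the electrons. They located the maxima from plots of $\Omega$.

Lancer \cite{Lancer} gave an analytic account. Since $\Omega$ is even and has
period one, either its maxima lie at $\nu=0,1/2$ or time reversal is
spontaneously broken. Symmetry cannot choose between these options. The choice
was made in \cite{Lancer} by keeping the first term of the Fourier series
\begin{align}
    \label{eq:fourier}
    \Omega(\nu)=a_0+\sum_{m\ge1}a_m\cos(2\pi m\nu),
\end{align}
by checking the sign of $a_2$ near the zeros of $a_1$, and by lattice
simulations. The truncation is not controlled. At zero temperature $a_m$ falls
only as $m^{-5/2}$, so the series for the curvature $\Omega''$, which decides
stability, does not converge absolutely.

In this paper we decide between the two options. Our main result is that, for
free electrons on a clean cylinder of radius $R$,
\begin{align}
    \label{eq:property}
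    0<\nu<\tfrac12 \ \text{ and } \ \Omega'(\nu)=0
    \quad\Longrightarrow\quad \Omega''(\nu)>0 .
\end{align}
Any additional zero of the current is therefore a barrier, and no flux other than
$0$ or $h/2e$ is even metastable. We prove (\ref{eq:property}) at zero temperature
for $k_FR\ge1/2$, smaller radii being trivial, and at positive temperature
whenever
\begin{align}
    \label{eq:range}
    k_BT\le 10^{-3}E_F \qquad\text{or}\qquad k_FR\ge10^3 .
\end{align}
Here $E_F$ is the chemical potential. For copper \cite{AM}, this covers every
radius below about $80\,$K, and every temperature above a radius of about
$75\,$nm. The experiment proposed in \cite{Lancer} satisfies both conditions.

The zero-temperature proof rests on the fact that each subband contributes to
$\Omega$ a function with positive fourth derivative. Thermal smearing destroys
this sign. We undo the smearing by continuing $\nu$ into the complex plane as far
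as the first Matsubara branch point, and we return to real flux with the maximum
principle.

On the lattice, we prove (\ref{eq:property}) for every single-channel ring, with
no restriction on the hoppings, the on-site potential, the chemical potential or
the positive temperature. The optimal flux of a ring was known at fixed particle
number \cite{Leggett,Loss}, and in the grand canonical ensemble at zero chemical
potential with no on-site potential \cite{LiebLoss}.

Time-reversal invariance alone does not protect these conclusions. It is stated
in \cite{Lancer} that the subbands of a thick wall do not affect the possible
values of the trapped flux. We show that two subbands already move it away from
$0$ and $h/2e$ for a positive fraction of radii, and that a two-band cylinder can
trap any prescribed flux. We also give a sixteen-site annulus, of the kind
simulated in \cite{Lancer}, that breaks time reversal. In each example one channel
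repels the flux from $0$ and another repels it from $1/2$. A similar competition
is known for the two spin species of a ring with an odd number of electrons
\cite{Nakano,Zheng}.

Our results have three limitations. We have no proof for tubes that are both
narrow and hot, so that both conditions in (\ref{eq:range}) fail. We treat free
electrons, and describe the back-reaction by the local effective potential of
\cite{KP,Lancer}. Finally, we do not treat the continuum disk.

\section{Trapping Flux on the Cylinder}
\label{sec:cylinder}

We set $\hbar=2m=k_B=1$ and take spinless electrons with energies
$k^2+(\ell-\nu)^2/R^2$, where $\ell\in\ints$. Spin would only double $\Omega$. At
chemical potential $\mu=k_F^2>0$, the effective potential per unit length is
\begin{align}
    \label{eq:omega}
    \Omega(\nu)=\sum_{\ell\in\ints}\int\frac{\dd k}{2\pi\beta}\,
    \log\!\left(1+e^{\beta\left(\mu-k^2-(\ell+\nu)^2/R^2\right)}\right).
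\end{align}
We first explain what (\ref{eq:property}) implies for the trapped flux. We then
prove it at zero and at finite temperature, and show that it fails when the wall
has several subbands.

\subsection{Stable Values of the Flux}
\label{sec:stable}

In the effective theory of \cite{KP,Lancer}, the flux along the axis obeys
\begin{align}
    \label{eq:eom}
    \kappa\,\partial_z^2\nu=-\Omega'(\nu),
\end{align}
where $\kappa>0$ is the stiffness of the gauge field. The last part of the next
lemma is the mechanical argument of \cite{KP}, combined with (\ref{eq:property}).

\begin{lemma}
    \label{lem:meaning}
    Let $\Omega$ be even, $1$-periodic and $C^1$, and let it satisfy
    (\ref{eq:property}). Then $\Omega$ has at most one critical point in
    $(0,1/2)$, and all its local maxima lie in $\frac12\ints$. If a non-constant
    solution of (\ref{eq:eom}) has a limit $\nu_\infty$ as $z\to\infty$, then
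    $\nu_\infty\in\frac12\ints$, for any $\kappa$ and any imposed flux $\nu(0)$.
\end{lemma}

\begin{proof}
    Every critical point in $(0,1/2)$ is a strict local minimum, and two of them
    would have a local maximum between them. This gives the first two claims.
    The quantity $\frac\kappa2(\partial_z\nu)^2+\Omega(\nu)$ is conserved by
    (\ref{eq:eom}). If $\nu$ converges, then $\partial_z\nu\to0$ and
    $\Omega'(\nu_\infty)=0$, and $\Omega(\nu(z))\le\Omega(\nu_\infty)$ for all
    $z$. A non-constant solution takes values arbitrarily close to, but different
    from, $\nu_\infty$. So $\nu_\infty$ is not a strict local minimum, and must
    lie in $\frac12\ints$.
\end{proof}

Only three landscapes are possible on $[0,1/2]$. The potential decreases, it
increases, or it has maxima at both ends with one barrier between them. The last
case is the one with the additional zeros of the current seen in \cite{KP}.

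\subsection{Zero Temperature}
\label{sec:zero-T}

Write $X=R\sqrt\mu$ and $y_+=\max(y,0)$. At $T=0$,
\begin{align}
    \label{eq:omega0}
    \Omega(\nu)=\frac{2}{3\pi R^3}\sum_\ell\left(X^2-(\ell+\nu)^2\right)_+^{3/2},
    \qquad
    \Omega'(\nu)=-\frac{2X^{3/2}}{\pi R^3}\sum_\ell G_0(\ell+\nu),
\end{align}
with $G_0(x)=X^{-3/2}\,x\,(X^2-x^2)_+^{1/2}$. Let $D=\big||x|-X\big|$ be the
distance from $x$ to the edge of the Fermi sea. Differentiating gives
\begin{align}
    \label{eq:third}
    -G_0'''(x)=\frac{3X^{5/2}}{(X^2-x^2)^{5/2}}\ge\frac{3}{(2D)^{5/2}},
    \qquad |x|<X.
\end{align}
If $X<1/2$, then $\Omega$ decreases on $[0,X]$ and vanishes on $[X,1/2]$, where
the cylinder has no electrons. We therefore assume $X\ge1/2$.

The following notation will also be used at finite temperature. For an odd,
continuous, rapidly decaying function $G$, let
\begin{align}
    \label{eq:S}
    S(\nu)=\sum_{\ell\in\ints}G(\ell+\nu).
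\end{align}
This is odd about every point of $\frac12\ints$. We locate $X$ between consecutive
points of $\frac12\ints$ by
\begin{align}
    j=\lfloor2X\rfloor\ge1,\qquad p=\frac{j+1}{2},\qquad
    t_0=X-\frac j2,\qquad \tau_0=p-X=\frac12-t_0,
\end{align}
and we define
\begin{align}
    h(t)=S(j/2+t),\qquad K(\tau)=S(p+\tau)=-h(1/2-\tau).
\end{align}
For even $j$ we have $S(\nu)=h(\nu)$, and for odd $j$ we have
$S(\nu)=-h(1/2-\nu)$. In both cases $S$ and $h$ have the same slopes at
corresponding zeros, and one passes from positive to negative on $[0,1/2]$ exactly
when the other does. Lastly, we separate two terms of $K$:
\begin{align}
    \label{eq:Ktilde}
    K(\tau)=\widetilde K(\tau)+G(p+\tau)-G(p-\tau),\qquad
    \widetilde K(\tau)=\sum_{m\in p+\ints,\ m\ne\pm p}G(m+\tau).
\end{align}
The function $\widetilde K$ is odd, and $K(1/2)=0$ gives
$\widetilde K(1/2)=G(j/2)-G(p+1/2)$. For $0\le\tau<1/2$, the $j$ points $m+\tau$
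with $|m|\le p-1$ lie strictly inside $(-X,X)$. All other points in
$\widetilde K$ lie strictly outside.

\begin{theorem}
    \label{thm:zero}
    At $T=0$, the cylinder satisfies (\ref{eq:property}) for every
    $R\sqrt\mu\ge1/2$.
\end{theorem}

\begin{proof}
    Take $G=G_0$. We must show that $h'<0$ at each zero of $h$ in $(0,1/2)$.

    For $0\le t<t_0$, no point $j/2+t+\ell$ equals $\pm X$, so $h'''<0$ by
    (\ref{eq:third}). If $t_0>0$, then $h(0)=h''(0)=0$ because $h$ is odd. Hence
    $h$ is strictly concave on $[0,t_0]$, and $h'<0$ at any zero in $(0,t_0)$.

    In the same way, $\widetilde K$ is strictly concave on $[0,1/2]$. Since
    $\widetilde K(0)=0$ and $\widetilde K(1/2)=G_0(j/2)\ge0$, it is positive on
    $(0,1/2)$. For $0\le\tau\le\tau_0$ we have $K=\widetilde K$. So $h$ has no zero
    in $(0,1/2)$ with $t\ge t_0$.
\end{proof}

The preferred flux is now fixed by a single comparison. Poisson summation gives
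\begin{align}
    \label{eq:selection}
    a_m=\frac{\mu J_2(2\pi mX)}{\pi^2Rm^2},\qquad
    \Omega(0)-\Omega(1/2)=\frac{2\mu}{\pi^2R}\sum_{m\ {\rm odd}}\frac{J_2(2\pi mX)}{m^2}.
\end{align}
The global maximum is at $0$ if this difference is positive, and at $1/2$ if it
is negative. The selection rule of \cite{Lancer} is the $m=1$ term. At the large
zeros of that term, $2\pi X\to3\pi/4$ mod $\pi$, and the sum is asymptotic to
$\pm(\pi\sqrt X)^{-1}(3^{-5/2}-7^{-5/2}+11^{-5/2}-\cdots)\ne0$. The one-term rule
therefore picks the wrong value on an interval next to each large zero.

\subsection{Finite Temperature}
\label{sec:finite-T}

Let $\cF(\xi)=-\Li_{3/2}(-e^\xi)$. The $k$ integral in (\ref{eq:omega}) gives
\begin{align}
    \Omega(\nu)=\frac1{\sqrt{4\pi\beta^3}}\sum_\ell
    \cF\!\left(\beta\mu-\beta(\ell+\nu)^2/R^2\right).
\end{align}
We now define $X$, and two further parameters, by
\begin{align}
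    \label{eq:XY}
    X+\ii Y=R\sqrt{\mu+\ii\pi/\beta},\qquad
    \Lambda=\frac{\beta X^2}{R^2}=\frac{\pi X}{2Y}\ge\beta\mu .
\end{align}
As $T\to0$, $X$ tends to its previous value.

Let $\omega_n=(2n+1)\pi/\beta$. The function $\cF$ is holomorphic away from the
rays $[0,\infty)+\ii\beta\omega_n$, and is continuous at their endpoints. If
$\beta\mu-\beta w^2/R^2$ lies on such a ray, then $w^2=R^2(\mu-r-\ii\omega_n)$ with
$r\ge0$. This forces $|\im w|\ge Y$, with equality only at $w=\pm X\pm\ii Y$. Thus
$\Omega$ is holomorphic for $|\im\nu|<Y$ and continuous up to the boundary. On the
upper boundary,
\begin{align}
    \label{eq:G}
    \im\Omega(\nu+\ii Y)=-\frac{\sqrt X}{\beta R}\,S(\nu),\qquad
    G(x)=\sqrt{\frac{X}{4\pi\Lambda}}\,
    \im\cF\!\left(\Lambda(1-s^2)+\ii\pi s\right),\qquad s=\frac xX,
\end{align}
with $S$ as in (\ref{eq:S}). The profile $G$ is odd and continuous. It vanishes at
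$\pm X$, is smooth elsewhere, and has Gaussian decay.

The sign of $S$ controls the critical points at real flux. The proof is the
classical nodal-line argument for harmonic functions.

\begin{lemma}
    \label{lem:harmonic}
    Suppose $S\not\equiv0$, and that for some $\nu_1\in[0,1/2]$ we have $S\ge0$ on
    $[0,\nu_1]$ and $S\le0$ on $[\nu_1,1/2]$. Then (\ref{eq:property}) holds.
\end{lemma}

\begin{proof}
    Consider $U=\im\Omega(\nu+\ii y)$ on the rectangle $0\le\nu\le1/2$,
    $0\le y\le Y$. It is harmonic inside. It vanishes on the bottom and on both
    sides, because $\Omega$ is real on the real axis and even about $0$ and $1/2$.
    On the top, $U\le0$ to the left of $\nu_1$ and $U\ge0$ to the right.

    Let $\nu_*\in(0,1/2)$ be a critical point. Since $\Omega$ is not constant,
    \begin{align}
        U(\nu_*+re^{\ii\vartheta})=b\,r^n\sin(n\vartheta)+O(r^{n+1})
    \end{align}
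    for some $n\ge2$ and real $b\ne0$. We must show that $n=2$ and $b>0$. In every
    other case there are angles $0<\vartheta_-<\vartheta_+<\pi$ such that, near
    $\nu_*$, $U$ is negative on the ray $\vartheta_-$ and positive on the ray
    $\vartheta_+$.

    By the maximum principle, the component of $\{U>0\}$ containing the second ray
    reaches the top at a point where $U>0$. This point lies to the right of
    $\nu_1$. Join it to $\nu_*$ by a simple arc in that component, leaving $\nu_*$
    along the ray $\vartheta_+$. The region to the right of the arc has $U\ge0$ on
    its whole boundary, and so also inside. But it contains the beginning of the
    ray $\vartheta_-$, which is a contradiction.
\end{proof}

At low temperature $G$ is close to the sharp profile $G_0$, even at distances
from the edge much smaller than the thermal width $Y$. The next lemma makes this
precise. It is proved in Appendix~\ref{app:profile}.

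\begin{lemma}
    \label{lem:profile}
    Let $\Lambda\ge10^3$, and let $D=\big||x|-X\big|$.
    \begin{enumerate}
        \item[(a)] For $|x|<X$, $|G'''-G_0'''|\le0.05\,|G_0'''|$.
        \item[(b)] For $|x|>X$, $|G'''|\le0.013\,D^{-5/2}$.
        \item[(c)] For $x>X$, $|G'|\le2\Lambda^{-1}D^{-1/2}$. Also $G\le0$ on $[X,2X]$.
        \item[(d)] For $X<x\le X(1+500/\Lambda^2)$, $G'''<0$.
    \end{enumerate}
\end{lemma}

We will use two consequences of (a):
\begin{align}
    \label{eq:inside}
    -G'''\ge\tfrac12D^{-5/2}\ \text{ on }(-X,X),\qquad
    G\ge0.95\,G_0\ \text{ on }[0,X].
\end{align}
The first follows from (\ref{eq:third}). For the second, $G-0.95\,G_0$ is odd with
non-positive third derivative. It is therefore concave on $[0,X]$, and it vanishes
at both ends.

\begin{lemma}
    \label{lem:sign}
    If $\Lambda\ge10^3$ and $X\ge1/2$, then $S$ satisfies the hypothesis of
    Lemma~\ref{lem:harmonic}.
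\end{lemma}

\begin{proof}
    It is enough to establish the same sign pattern for $h$. We do this in three
    steps.

    \emph{1. The function $h$ is strictly concave on $[0,t_0]$.} Let $0\le t<t_0$
    and $D=t_0-t$. The point $j/2+t$ lies inside $(-X,X)$ at distance $D$ from the
    edge. The points $j/2+t+\ell$ outside this interval are at distances $n-D$ and
    $n-t-t_0$, with $n\ge1$. Both are at least $n-1+D\ge nD$. By
    (\ref{eq:inside}) and (b),
    \begin{align}
        h'''(t)\le\left(-\tfrac12+0.026\,\zeta(5/2)\right)D^{-5/2}<0 .
    \end{align}
    Since $h''(0)=0$, the claim follows.

    \emph{2. If $\tau_0<200/\Lambda^2$, then $h$ is convex on $[t_0,1/2]$.} We
    first bound $\widetilde K'''$ for arbitrary $\tau_0$ and $0\le\tau<1/2$. The
    inside point $p-1+\tau$ is within distance $1$ of the edge. The outside points
    are at distances at least $\frac12,1,\frac32,\dots$. Hence
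    \begin{align}
        \label{eq:K3}
        \widetilde K'''\le-\tfrac12+0.013\cdot2^{5/2}\zeta(5/2)<-0.4 .
    \end{align}
    Now let $\tau_0<200/\Lambda^2$. Then $X>0.99$, and for $0\le\tau<\tau_0$ both
    points $p\pm\tau$ lie in the range of (d). So
    $K'''=\widetilde K'''+G'''(p+\tau)+G'''(p-\tau)<0$. As $K$ is odd, it is concave
    on $[0,\tau_0]$, which is the claim.

    A function that vanishes at $0$ and $1/2$, is concave on $[0,t_0]$, and is
    convex on $[t_0,1/2]$ has the required pattern. If $h(t_0)\ge0$, it is
    non-negative on the first interval and can only pass from positive to negative
    on the second. If $h(t_0)<0$, it is non-positive on the second interval and can
    only pass from positive to negative on the first.

    \emph{3. If $\tau_0\ge200/\Lambda^2$, then $h<0$ on $[t_0,1/2)\cap(0,1/2)$.}
    By (\ref{eq:K3}), the odd function
    $\widetilde K(\tau)-2\tau\widetilde K(1/2)-\frac1{15}\tau(\frac14-\tau^2)$ is
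    concave on $[0,1/2]$. It vanishes at both ends, so it is non-negative. For
    $0\le\tau\le\tau_0$, equation (\ref{eq:Ktilde}) then gives
    \begin{align}
        K(\tau)\ge{}&2\tau G(j/2)+\tfrac1{60}\tau(1-2\tau)
        +(1-2\tau)\big[G(p+\tau)-G(p-\tau)\big]\nonumber\\
        &+2\tau\big[G(p+\tau)-G(p+\tfrac12)\big]-2\tau G(p-\tau).
    \end{align}
    The last term is non-negative by (c), since $X\le p-\tau\le2X$. Integrating the
    bound on $G'$ shows that the two brackets are at most
    $8\tau/(\Lambda\sqrt{\tau_0})$ and $(1-2\tau)/(\Lambda\sqrt{\tau_0})$ in
    absolute value. With $s=j/2X\ge1/2$, we also have
    $2G(j/2)\ge1.9\,s\sqrt{(1+s)t_0}\ge1.16\sqrt{t_0}$. Therefore
    \begin{align}
        K(\tau)\ge\tau(1-2\tau)
        \left[1.16\sqrt{\tfrac12-\tau_0}+\frac1{60}-\frac{10}{\Lambda\sqrt{\tau_0}}\right].
    \end{align}
    This bracket is positive. For $\tau_0\le0.1$ it exceeds $0.73-0.71$. For
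    $0.1\le\tau_0\le0.4$ it exceeds $0.36-0.04$. For $\tau_0\ge0.4$ it exceeds
    $0.0166-0.0159$. Together with step 1, this gives the pattern.

    Step 1 shows that $h\not\equiv0$ when $t_0>0$, and step 3 shows it when
    $t_0=0$.
\end{proof}

\begin{theorem}
    \label{thm:finite}
    Let $\mu>0$ and $0<\beta<\infty$. If $\beta\mu\ge10^3$ or $R\sqrt\mu\ge10^3$,
    then the cylinder satisfies (\ref{eq:property}). In particular, its only
    stable or metastable fluxes are $0$ and $h/2e$ modulo $h/e$.
\end{theorem}

\begin{proof}
    Suppose first that $\beta\mu\ge10^3$, so that $\Lambda\ge10^3$. If $X\ge1/2$,
    we apply Lemmas~\ref{lem:sign} and~\ref{lem:harmonic}.

    If $X<1/2$, we show that $\Omega'<0$ on $(0,1/2)$. Here $R^2\mu<1/4$ and
    $b=\beta/R^2>4000$. Fix $k$, let $n(x)$ be the Fermi occupation of the energy
    $k^2+x^2/R^2$, and put $g(x)=x\,n(x)$. Since
    $\Omega'=-2R^{-2}\int\frac{\dd k}{2\pi}\sum_\ell g(\ell+\nu)$, it suffices to
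    show that the sum is positive. For $x\ge1/2$ we have $n\le1/2$ and
    $(\log n)'\le-bx$. So on this range $g$ is decreasing,
    $n(x)\le n(1/2)e^{-b(x-1/2)/2}$, and $|g'|\le2bx^2n$.

    For $1/4\le\nu<1/2$, pair $g(\ell+\nu)$ with $g(\ell+1-\nu)$ for $\ell\ge0$.
    Every difference is positive. For $\ell=0$ this is because
    $\log\frac{1-\nu}\nu\le8(\frac12-\nu)<\frac b2(\frac12-\nu)$. For
    $0<\nu<1/4$, pair $g(\ell+\nu)$ with $g(\ell-\nu)$ for $\ell\ge1$. The sum is
    then at least
    \begin{align}
        \nu\,n(1/2)\Big[1-4b\sum_{\ell\ge1}(\ell+\tfrac14)^2e^{-b(\ell-3/4)/2}\Big]>0 .
    \end{align}

    The remaining case is $\beta\mu<10^3\le R\sqrt\mu$. The harmonics are then
    strongly damped, and we bound all of them directly in
    Appendix~\ref{app:damping}.
\end{proof}

\subsection{Transverse Subbands}
\label{sec:subbands}

A wall of thickness $d\ll R$ has subbands with energies
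$k^2+(\ell-\nu)^2/R^2+\epsilon_a$. For hard walls, $\epsilon_a=(\pi a/d)^2$. Each
occupied subband adds a copy of (\ref{eq:omega0}) with
$k_a=\sqrt{\mu-\epsilon_a}$ in place of $\sqrt\mu$. Property (\ref{eq:property})
is not preserved by addition.

\begin{theorem}
    \label{thm:subbands}
    Suppose that finitely many subbands, and at least two, are occupied, and that
    $k_1/k_2$ is irrational. There is a set of radii of positive lower density for
    which, at $T=0$, neither $0$ nor $1/2$ maximizes $\Omega$. For each such radius
    the same holds at sufficiently low temperature.
\end{theorem}

\begin{proof}
    Insert $J_2(z)=-\sqrt{2/\pi z}\,\cos(z-\pi/4)+O(z^{-3/2})$ into
    (\ref{eq:selection}). Uniformly in $\nu$,
    \begin{align}
        \pi^3R^{3/2}\big(\Omega(\nu)-a_0\big)=W(\nu)+O(1/R),\qquad
        W(\nu)=\sum_ak_a^{3/2}\big[Z(x_a+\nu)+Z(x_a-\nu)\big],
    \end{align}
    where $x_a=k_aR$ mod $1$ and
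    $Z(x)=-\frac12\sum_{m\ge1}m^{-5/2}\cos(2\pi mx-\pi/4)$. By Hurwitz's formula
    \cite{DLMF}, $Z(x)=C\zeta(-3/2,x)$ on $(0,1]$, with $C>0$. So $Z$ is smooth
    away from the integers, and near $0$ it equals $Cx_+^{3/2}$ plus an analytic
    function. In particular, $Z$ is $C^1$ and $Z''$ is bounded below.

    Set $x_1=0$ and $x_2=1/2$. For small $u>0$, uniformly in the other $x_a$,
    \begin{align}
        W(u)-W(0)\ge Ck_1^{3/2}u^{3/2}-C'u^2,\qquad
        W(\tfrac12-u)-W(\tfrac12)\ge Ck_2^{3/2}u^{3/2}-C'u^2 .
    \end{align}
    Fix $u$ so that both right-hand sides are positive. By uniform continuity, both
    differences stay above a positive constant when $(x_1,x_2)$ lies in a small
    square around $(0,1/2)$. For large $R$ they dominate the $O(1/R)$ error. The
    line $R\mapsto(k_1R,k_2R)$ is equidistributed on the torus, so it spends a
    positive fraction of its length in the square. The last claim follows from
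    continuity of $\Omega$ in $T$ at $T=0$.
\end{proof}

For hard walls, $k_1/k_2$ is irrational for all but countably many $d$. The
conclusion is therefore not tied to a tuned thickness.

In fact, any flux can be trapped. Take two bands with $k_1R=1$ and $k_2R=1/2$, and
let the axial mass of the second be $g^2$ times that of the first. At $T=0$ and
for $0\le\nu\le1/2$,
\begin{align}
    \Omega(\nu)\propto(1-\nu^2)^{3/2}+(2\nu-\nu^2)^{3/2}+g\left(\tfrac14-\nu^2\right)^{3/2}.
\end{align}
Differentiating and rationalizing gives
$\Omega'\propto\nu\sqrt{1/4-\nu^2}\,\big(\varrho(\nu)-g\big)$, with
\begin{align}
    \varrho(\nu)=\frac{4\sqrt{(1-2\nu)/(1+2\nu)}}
    {\sqrt{\nu(2-\nu)}+\nu\sqrt{(1+\nu)/(1-\nu)}} .
\end{align}
This decreases strictly from $\infty$ to $0$ on $(0,1/2)$. For any prescribed
$\nu_*\in(0,1/2)$, the choice $g=\varrho(\nu_*)$ makes $\pm\nu_*$ the only maxima
of $\Omega$ mod $1$.

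\section{Trapping Flux on the Lattice}
\label{sec:lattice}

We now take spinless fermions with real hoppings and real on-site energies, and
insert the flux through Peierls phases. If $E_\alpha(\nu)$ are the eigenvalues of
the one-particle Hamiltonian $H(\nu)$, then
\begin{align}
    \Omega(\nu)=\beta^{-1}\sum_\alpha\log\!\left(1+e^{\beta(\mu-E_\alpha(\nu))}\right).
\end{align}
We show that a single channel never breaks time reversal at positive temperature,
and that a square annulus two sites wide can.

\subsection{Single-Channel Rings}
\label{sec:ring}

The proof below expresses $\Omega''$ through a Green's function that changes sign
only once in imaginary time. That sign property is known from the theory of
exponential splines and Zak transforms \cite{KS}, and we include its short proof.

\begin{theorem}
    \label{thm:ring}
    Consider a ring of $N\ge3$ sites with arbitrary nonzero nearest-neighbor
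    hoppings and arbitrary on-site energies. Then (\ref{eq:property}) holds for
    every real $\mu$ and every $0<\beta<\infty$.
\end{theorem}

\begin{proof}
    Only the two permutations that wind around the ring feel the flux. So, with
    $c=\cos2\pi\nu$,
    \begin{align}
        \det(z-H(\nu))=P(z)-\gamma c,
    \end{align}
    where $P$ is a real polynomial and $\gamma\ne0$ is, up to sign, twice the
    product of the hoppings. The trace of $H$ does not depend on $\nu$. Using
    $\cosh(\beta x/2)=\prod_{n\ge0}(1+x^2/\omega_n^2)$ and differentiating, we find
    \begin{align}
        \partial_c\Omega=-\frac\gamma\beta\sum_{n\in\ints}w_n,\qquad
        \partial_c^2\Omega=-\frac{\gamma^2}\beta\sum_{n\in\ints}w_n^2,\qquad
        w_n=\prod_{\alpha=1}^N\frac1{\ii\omega_n+\mu-E_\alpha}.
    \end{align}
    The function $\cG(\tau)=\beta^{-1}\sum_nw_ne^{-\ii\omega_n\tau}$ is real and
    satisfies $\cG(\tau+\beta)=-\cG(\tau)$. In terms of it,
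    \begin{align}
        \label{eq:ring-identity}
        \partial_c\Omega=-\gamma\,\cG(0),\qquad
        \partial_c^2\Omega=\gamma^2\int_0^\beta\dd\tau\,\cG(\tau)\,\cG(\beta-\tau).
    \end{align}

    We claim that $\cG$ has exactly one zero in each half-open interval of length
    $\beta$. Define $\cG_k$ in the same way from the first $k$ factors of $w_n$.
    On $(0,\beta)$, $\cG_1$ is a nonzero exponential. For $k\ge2$, $\cG_k$ is
    continuous, and
    \begin{align}
        \partial_\tau\!\left(e^{(E_k-\mu)\tau}\cG_k\right)=-e^{(E_k-\mu)\tau}\cG_{k-1}.
    \end{align}
    Suppose $\cG_{k-1}$ has a strict sign on $(a,a+\beta)$. Then
    $e^{(E_k-\mu)\tau}\cG_k$ is strictly monotone on $[a,a+\beta]$. By
    antiperiodicity its values at the two ends have opposite signs, so it has
    exactly one zero $a'$ in between. Thus $\cG_k$ vanishes only on
    $a'+\beta\ints$, and the claim follows by induction.

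    At a critical point in $(0,1/2)$ we have $\cG(0)=0$. Then $\cG$ has a strict
    sign on $(0,\beta)$, and the integrand in (\ref{eq:ring-identity}) is positive.
    Hence $\Omega''=(2\pi\sin2\pi\nu)^2\,\partial_c^2\Omega>0$.
\end{proof}

In particular, $\Omega(\nu)\le\max\{\Omega(0),\Omega(1/2)\}$. This inequality
survives pointwise limits, and so it also holds at $T=0$.

\subsection{A Lattice Annulus with Broken Time Reversal}
\label{sec:annulus}

As in \cite{Lancer}, we put the sites of a square lattice at half-integer
coordinates, use unit hopping, and thread the flux through the central plaquette.
We keep the sixteen sites with $|x|,|y|\le3/2$, and add a potential $V$ on the
four central sites.

\begin{theorem}
    \label{thm:annulus}
    For $V=\sqrt2$, $\mu=0$ and $T=0$, both $\nu=0$ and $\nu=1/2$ are strict local
    minima of $\Omega$. For all $(V,\mu,T)$ sufficiently close to these values,
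    neither $0$ nor $1/2$ maximizes $\Omega$.
\end{theorem}

\begin{proof}
    Choose a gauge that places a quarter of the phase on the bonds crossing each
    half-axis. Rotation by $90^\circ$ splits $H$ into four blocks, labeled by
    $\theta=\frac\pi2(\ell-\nu)$ with $\ell$ mod $4$. On the sites
    $(\frac12,\frac12)$, $(\frac32,\frac12)$, $(\frac12,\frac32)$,
    $(\frac32,\frac32)$, and with $C=\cos\theta$,
    \begin{align}
        H_\theta=-\begin{pmatrix}
            2C-V&1&1&0\\ 1&0&e^{-\ii\theta}&1\\ 1&e^{\ii\theta}&0&1\\ 0&1&1&0
        \end{pmatrix}.
    \end{align}
    Writing $A=2C-V$, its characteristic polynomial is
    \begin{align}
        Q(E,C)=E(E+A)(E^2-1)-2(2E+A)(E-C).
    \end{align}
    At $E=0$ we have
    \begin{align}
        Q=2C(2C-V),\qquad \partial_EQ=3V-2C,\qquad \partial_CQ=8C-2V .
    \end{align}
    So for $V=\sqrt2$, a level meets $\mu=0$ only at $C=0$ and $C=1/\sqrt2$. It is
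    simple within its block, with slope $\dd E/\dd C=2/3$ and $-1$ respectively.

    The first crossing occurs at $\nu=0$, in the blocks $\theta=\pm\pi/2$. The
    second occurs at $\nu=1/2$, in the blocks $\theta=\pm\pi/4$. Since
    $\dd C/\dd\nu=\frac\pi2\sin\theta$, the two levels in each pair move with
    opposite slopes. At $T=0$, $\Omega=\sum_\alpha(-E_\alpha)_+$, and the levels away
    from zero contribute a smooth even function of the displacement $u$. Therefore
    \begin{align}
        \Omega(u)-\Omega(0)=\frac\pi3|u|+O(u^2),\qquad
        \Omega(\tfrac12+u)-\Omega(\tfrac12)=\frac{\pi}{2\sqrt2}|u|+O(u^2).
    \end{align}
    This proves the first claim. For a fixed small $u\ne0$ both differences are
    positive, and they remain so under small changes of $(V,\mu,T)$.
\end{proof}

The theorems of \cite{Lancer} assume that time reversal is unbroken, so this
example does not contradict them. It shows that the assumption cannot be removed.

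\appendix

\section{Low-Temperature Profile Calculation}
\label{app:profile}

We prove Lemma~\ref{lem:profile}. Throughout, $\Lambda\ge10^3$, and we work with
$\widehat G(s)=G(Xs)/\sqrt X$. Primes denote $s$-derivatives. A bound
$|\widehat G^{(r)}|\le C\big||s|-1\big|^{1/2-r}$ is equivalent to the bound
$CD^{1/2-r}$ on the $r$th derivative of $G$.

\subsection{Inside the Fermi Sea}

Let $|s|<1$, $q=1-s^2$ and $\sigma=\Lambda q$. For $|\im\xi|<\pi$,
\begin{align}
    \cF(\xi)=\frac1{2\ii}\int_{1/2-\ii\infty}^{1/2+\ii\infty}
    \dd z\,\frac{z^{-3/2}e^{z\xi}}{\sin\pi z}.
\end{align}
For $\re\xi<0$ this follows by closing the contour to the right, and it extends by
analyticity. Taking the imaginary part at $\xi=\sigma+\ii\pi s$ replaces
$e^{z\xi}$ by $e^{z\sigma}\sin(\pi zs)$. We write
\begin{align}
    \frac{\sin\pi zs}{\sin\pi z}=s+B,\qquad E=e^{z\Lambda(1-s^2)},
\end{align}
and bend the contour to the rays $\arg z=\pm3\pi/4$. The term $s$ gives Hankel's
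integral, equal to $2s\sqrt{\pi\sigma}$. Since $B=O(z^2)$, the rest of the contour
may pass through the origin. Thus
\begin{align}
    \label{eq:inside-rep}
    \widehat G(s)=s\sqrt q+\frac1{\sqrt{4\pi\Lambda}}
    \im\int_0^{\infty e^{3\pi\ii/4}}\dd z\,z^{-3/2}EB .
\end{align}
The first term is the rescaled $G_0$.

Put $z=u(-1+\ii)$ and $\rho=\pi|z|=\sqrt2\pi u$. On this ray,
$|\sin\pi zs|^2=\sin^2\pi us+\sinh^2\pi us$ and
$|\cos\pi zs|^2=\cos^2\pi us+\sinh^2\pi us$ both increase with $|s|$. Also
$|\sin\pi z|\ge\rho$ and $|\cos\pi z|^2\le1+|\sin\pi z|^2$. It follows that
\begin{align}
    |B'|\le1+\sqrt{1+\rho^2},\qquad |B''|\le\rho^2,\qquad |B'''|\le\rho^2(1+\rho).
\end{align}
Because $B$ vanishes at $s=0,\pm1$, we also have $|B'|\le\rho^2/2$. The smaller of
the two bounds on $B'$ is at most $\sqrt2\rho=2\pi u$. Hence
$|sB|\le2\pi u|s|(1-|s|)\le\pi uq$. For the exponential,
\begin{align}
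    |E'|&\le2\sqrt2\,u\Lambda\,e^{-u\sigma},\qquad
    |E''|\le\big(8u^2\Lambda^2+2\sqrt2\,u\Lambda\big)e^{-u\sigma},\nonumber\\
    |E'''|&\le|s|\big(16\sqrt2\,u^3\Lambda^3+24u^2\Lambda^2\big)e^{-u\sigma}.
\end{align}
We now apply the product rule and
$\int_0^\infty\dd u\,u^{a-1}e^{-u\sigma}=\Gamma(a)\sigma^{-a}$. This bounds
$\int_0^\infty\dd u\,u^{-3/2}|(EB)'''|$ by $\sqrt\pi\,\Lambda^2\sigma^{-5/2}$
times
\begin{align}
    \big(30\sqrt2\pi+18\pi q\big)+\big(36\pi+6\sqrt2\pi q\big)
    +\frac{9\sqrt2\pi^2}{\Lambda}
    +\left(\frac{\pi^2q}{\Lambda}+\frac{3\pi^3}{\sqrt2\Lambda^2}\right)<330 .
\end{align}
The four groups come from $E'''B$, $3E''B'$, $3E'B''$ and $EB'''$. Since
$|z^{-3/2}\dd z|=2^{-1/4}u^{-3/2}\dd u$, the third derivative of the last term in
(\ref{eq:inside-rep}) is at most $139\Lambda^{-1}q^{-5/2}$ in absolute value.
Comparing with $(s\sqrt q)'''=-3q^{-5/2}$ proves (a).

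\subsection{Outside the Fermi Sea}

Now let $s=1+d$ with $d>0$, and set $\sigma=\Lambda d(s+1)$. The polylogarithm
series converges, and
\begin{align}
    \label{eq:outside-rep}
    \sqrt{4\pi\Lambda}\;\widehat G(s)=\im\Li_{3/2}\!\left(e^{-\sigma-\ii\pi d}\right)
    =-\sum_{k\ge1}k^{-3/2}e^{-k\sigma}\sin(k\pi d).
\end{align}
The representation
$\Li_{3/2}(z)=\frac2{\sqrt\pi}\int_0^\infty\dd u\,\sqrt u\,z/(e^u-z)$ shows that
$\im\Li_{3/2}(z)$ has the sign of $\im z$. So $\widehat G\le0$ for $d\le1$.

We need bounds on $\Sigma_a=\sum_{k\ge1}k^ae^{-k\sigma}$. Comparison with an
integral gives $\Sigma_{-1/2}\le\sqrt{\pi/\sigma}$. Summing the series gives
$\Sigma_0\le\sigma^{-1}$ and $\Sigma_1\le\sigma^{-2}$, and so
$\Sigma_{1/2}\le\sigma^{-3/2}$ by Cauchy--Schwarz. For $a>1$, we maximize
$k^{a-1}e^{-k\sigma(a-1)/(a+1)}$ over $k$ and apply the bound on $\Sigma_1$ to the
remaining factor. This gives
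$\Sigma_a\le\frac14(a+1)^{a+1}e^{1-a}\sigma^{-a-1}$, and in particular
\begin{align}
    \Sigma_{3/2}\le1.5\,\sigma^{-5/2},\qquad \Sigma_{5/2}\le4.5\,\sigma^{-7/2}.
\end{align}

For $r\le3$, the $r$th derivative of $e^{-k\sigma}$ is at most
$(2k\Lambda s)^re^{-k\sigma}$ in absolute value. Using $|\sin k\pi d|\le k\pi d$,
we find
\begin{align}
    |\widehat G'|\le\frac{\pi\left(\Sigma_{-1/2}+2\Lambda sd\,\Sigma_{1/2}\right)}{\sqrt{4\pi\Lambda}}
    \le\frac{\sqrt\pi}{2\Lambda\sqrt d}
    \left[\sqrt{\frac\pi{s+1}}+\frac{2s}{(s+1)^{3/2}}\right]
    \le\frac{1.8}{\Lambda\sqrt d}.
\end{align}
This completes (c). In the same way,
\begin{align}
    |\widehat G'''|
    &\le\frac{4\pi\Lambda^2s^2}{\sqrt{4\pi\Lambda}}
    \left(2\Lambda sd\,\Sigma_{5/2}+3.01\,\Sigma_{3/2}\right)\nonumber\\
    &\le\frac{\sqrt{4\pi}}{\Lambda d^{5/2}}
    \left[\frac{9s^3}{(s+1)^{7/2}}+\frac{4.52\,s^2}{(s+1)^{5/2}}\right]
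    \le\frac{13}{\Lambda d^{5/2}} .
\end{align}
In the last step, the two fractions are largest at $s=6$ and $s=4$. This proves
(b).

\subsection{Near the Edge}

Let $0<d\le500/\Lambda^2$, and define
\begin{align}
    \alpha=\frac\pi{2\Lambda},\qquad w=s+\ii\alpha,\qquad w_0=1+\ii\alpha,\qquad
    \eta=\Lambda(w^2-w_0^2)=\sigma+\ii\pi d .
\end{align}
Then $|\eta|\le1.001$ and $0<\im\eta\le\alpha$. We differentiate
$\Li_{3/2}(e^{-\eta})$ three times in $s$, and use the standard expansion
$\Li_{1-a}(e^{-\eta})=\Gamma(a)\sum_{n\in\ints}(\eta+2\pi\ii n)^{-a}$, valid for
$a>1$ and $\re\eta>0$. Separating the $n=0$ terms gives
\begin{align}
    \label{eq:edge}
    \sqrt{4\pi\Lambda}\;\widehat G'''=-6\sqrt\pi\,\Lambda^3\,
    \im\!\left[w\,w_0^2\,\eta^{-5/2}+w^3\Phi_{5/2}(\eta)-\Lambda^{-1}w\,\Phi_{3/2}(\eta)\right],
\end{align}
where $\Phi_a(\eta)=\sum_{n\ne0}(\eta+2\pi\ii n)^{-a}$.

The first term in the bracket has modulus at least $0.99$. Its argument is
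\begin{align}
    \arctan\frac\alpha s+2\arctan\alpha-\frac52\arctan\frac{2\alpha}{s+1},
\end{align}
which lies between $0.49\alpha$ and $3\alpha$. Its imaginary part therefore
exceeds $0.48\alpha$.

On the segment from $\sigma$ to $\eta$ we have $|\eta+2\pi\ii n|\ge6.28|n|$. So
there $|\Phi_{3/2}|\le0.34$, $|\Phi_{5/2}|\le0.028$ and $|\Phi_{7/2}|\le0.004$.
Each $\Phi_a$ is real on the real axis and has derivative $-a\Phi_{a+1}$, so
$|\im\Phi_a(\eta)|\le a\alpha\sup|\Phi_{a+1}|$. The imaginary parts of the other
two terms are then at most $1.01\alpha\,(3\cdot0.028+0.01)$ and $0.001\alpha$ in
absolute value. Their sum is less than $0.1\alpha$. Hence the imaginary part in
(\ref{eq:edge}) is positive, which proves (d).

\section{Strong-Damping Calculation}
\label{app:damping}

We finish the proof of Theorem~\ref{thm:finite} in the case
$\beta\mu<10^3\le R\sqrt\mu$. For $n\ge0$, let
$\zeta_n=2\pi R\sqrt{-\mu-\ii\omega_n}$, with positive real part. Write
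$\zeta_0=y-\ii\phi$, so that $y=2\pi Y$ and $\phi=2\pi X$. The assumptions give
\begin{align}
    y\ge2\pi\cdot10^3\,\im\sqrt{1+10^{-3}\pi\ii}>9,\qquad |\zeta_n|\ge2\pi\cdot10^3 .
\end{align}

By Poisson summation, $a_m$ in (\ref{eq:fourier}) is twice the Fourier transform
of the summand of (\ref{eq:omega}) in $x=\ell+\nu$. We integrate by parts in $x$
and close the contour in the upper half plane. The derivative of the logarithm has
simple poles of unit residue at $2\pi x=\ii\sqrt{\zeta_n^2+(2\pi Rk)^2}$, and at
their mirror images in the imaginary axis. This yields
\begin{align}
    a_m=-\frac4{\beta m}\sum_{n\ge0}\re\int\frac{\dd k}{2\pi}\,
    e^{-m\sqrt{\zeta_n^2+(2\pi Rk)^2}}
    =-\frac{2}{\pi^2\beta Rm}\sum_{n\ge0}\re\big[\zeta_nK_1(m\zeta_n)\big].
\end{align}
For $\re z>0$, the Bessel function has the representation
\begin{align}
    K_1(z)=\sqrt{\frac{\pi}{2z}}\,\frac{e^{-z}}{\Gamma(3/2)}
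    \int_0^\infty\dd u\,e^{-u}\sqrt u\,\sqrt{1+\frac u{2z}} .
\end{align}
It therefore differs from $\sqrt{\pi/2z}\,e^{-z}$ by a relative error of at most
$3/(8|z|)$, which here is below $10^{-4}$.

Since $\mu>0$, we have $\re\zeta_n\ge\sqrt{2n+1}\,y$ and
$|\zeta_n|\le\sqrt{2n+1}\,|\zeta_0|$. Relative to the modulus of the $n=0$ term,
all the other terms together are bounded, up to the error just described, by
\begin{align}
    \sum_{n\ge1}(2n+1)^{1/4}e^{-9(\sqrt{2n+1}-1)}<0.002 .
\end{align}
Let $\psi=\frac12\arctan(\phi/y)$, which lies in $(0,\pi/4)$. For some $A>0$
independent of $m$, we have shown that
\begin{align}
    a_m=-A\,m^{-3/2}e^{-my}\big[\cos(m\phi-\psi)+\delta_m\big],\qquad|\delta_m|\le0.003 .
\end{align}

Now put $c=\cos2\pi\nu$, so that $\Omega=a_0+\sum_ma_mT_m(c)$. On $[-1,1]$, the
Chebyshev polynomials obey $|T_m'|\le m^2$ and $|T_m''|\le m^4/3$. At a critical
point in $(0,1/2)$ we have $\partial_c\Omega=0$, and therefore
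\begin{align}
    |\cos(\phi-\psi)|\le0.003+1.003\sum_{m\ge2}m^{1/2}e^{-9(m-1)}<0.004 .
\end{align}
So $\phi-\psi=\pi/2+\epsilon$ mod $\pi$, with $|\epsilon|<0.005$. This gives
$\cos(2\phi-\psi)=-\cos(\psi+2\epsilon)<-0.69$. Using $T_2''=4$,
\begin{align}
    \partial_c^2\Omega\ge Ae^{-2y}
    \Big[0.68\sqrt2-\frac{1.003}3\sum_{m\ge3}m^{5/2}e^{-9(m-2)}\Big]>0 .
\end{align}
Thus $\Omega''=(2\pi\sin2\pi\nu)^2\,\partial_c^2\Omega>0$ at every critical point
in $(0,1/2)$, which is (\ref{eq:property}).

\end{document}
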